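\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sq}{S_q^{\mathrm{all}}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Perfect automorphisms of rational surfaces]{Rational surfaces over finite fields and their perfect automorphisms}
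\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Sq\) be the blow-up of the plane at all of its \(\F_q\)-points. We show that for every sufficiently large prime power \(q\), the automorphism group of the perfection of \(\Sq\) is not finitely generated, although modulo Frobenius it acts faithfully and discretely on the N\'eron--Severi space. The proof combines three involutions, one of them inseparable, with an action on a tree of purely inseparable models.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a smooth projective variety over an algebraically closed field. Even when \(\Aut(X)\) is discrete, it need not be finitely generated. The first example was a sixfold due to Lesieutre~\cite{lesfg}. Dinh and Oguiso then found a complex surface~\cite{do}, and recently Dinh, Oguiso, Yu and Zhou found a rational one~\cite{doyz}. In odd characteristic, Oguiso gave examples birational to K3 surfaces over fields containing a transcendental element, and he proved that there are no such examples over \(\Fpb\)~\cite{oguiso}.

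The basic device behind such constructions is to pass to the stabilizer of a point with infinite orbit. It is not available over \(\Fpb\), where a finitely generated group of automorphisms has only finite orbits. That same finiteness makes automorphisms plentiful, since each one has an iterate which lifts to any given blow-up. This observation led Lesieutre to consider the blow-up \(\Sq\) of \(\P^2_{\Fpb}\) at all \(\F_q\)-points, and to ask whether \(\Aut(\Sq)\) is finitely generated~\cite[\S5]{tricoble}.

In this note we show that finite generation fails once Frobenius is inverted. Write \(S^\perf\) for the perfection of a surface \(S\) over \(k=\Fpb\), and call its \(k\)-automorphisms the \emph{perfect automorphisms} of \(S\). Concretely, if \(S\) is defined over \(\F_q\) and \(\Fr\) is its \(k\)-linear Frobenius endomorphism, these are the maps \(\Fr^{-n}\circ\phi\) with \(\phi : S\to S\) a bijective morphism. The group \(\Aut(S^\perf)\) contains \(\Aut(S')\) for every surface \(S'\) related to \(S\) by a finite, purely inseparable morphism. We do not decide Lesieutre's question for the subgroup \(\Aut(\Sq)\) itself.

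Inseparable maps are already known to play a role on these surfaces. Langer constructed an inseparable analogue of the Cremona transformation on Drinfeld's half-spaces, of which \(\Sq\) compactifies the two-dimensional one~\cite{langer}. Cheng and van Dobben de Bruyn used Frobenius to produce arbitrarily negative curves on blow-ups of the plane~\cite{cv}.

We follow the strategy of~\cite{tricoble}, and look for involutions each of which respects the base points of another. Ours have the shape of cluster mutations (compare~\cite{ghk}), except that one exponent is a fraction. Here is the construction in outline.

\begin{enumerate}
\item Choose rational functions \(\rho(t)\) and \(\psi(t)\) which are invariant under \(t\mapsto 1/t\) and take the value \(1\) at \(0\), at \(\infty\), and at one more pair of points \(a^{\pm1}\).
\item For suitable \(\mu\in\Z\) and \(\lambda\in\frac1p\Z\setminus\Z\), form the three involutions
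\[
\sigma=\left(x,\frac{\rho(x)^\mu}{y}\right),\qquad
\tau=\left(\frac{\psi(y)^2}{x},y\right),\qquad
\theta=\left(\frac{\psi(y)^\lambda}{x},y\right).
\]
\item The composition \(h=\sigma\tau\) is an automorphism of a blow-up of \(\P^1\times\P^1\), and \(f=\sigma\theta\) is a perfect automorphism of a further blow-up.
\item Blow up the point \((a,a)\) as well. Then \(f\) no longer lifts, but each conjugate \(f^nhf^{-n}\) has an iterate \(g_n\) which does.
\end{enumerate}

The surface \(\Sq\) dominates this last blow-up when \(q\) is large, and we obtain:

\begin{theorem}
\label{main}
There is a constant \(q_0\), independent of \(p\), such that for every prime power \(q\geq q_0\) the group
\[
\Gamma_q=\Aut\bigl((\Sq)^\perf\bigr)/\langle\Fr\rangle
\]
is a discrete group of isometries of \(N^1(\Sq)\) which is not finitely generated.

More precisely, there are normal projective surfaces \(S_1,S_2,\ldots\) with the same perfection as \(\Sq\), and automorphisms \(g_n\in\Aut(S_n)\), such that each finitely generated subgroup of \(\Gamma_q\) contains \(g_n\) for only finitely many \(n\).
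\end{theorem}

In particular, the monoid of surjective endomorphisms of \(\Sq\) is not finitely generated. The same argument shows that every rational surface over \(\Fpb\) has a blow-up whose group of perfect automorphisms is not finitely generated.

A recurring difficulty in this subject is that a finitely generated group can have subgroups which are not, so that one ordinarily has to control \emph{all} automorphisms of the variety. We have no such control over \(\Sq\). In its place we use a tree on which every perfect automorphism acts, and which reduces the problem to a computation with the elements \(g_n\) alone.

\section{Perfect automorphisms and the tree of models}

Throughout, \(k=\Fpb\), and surfaces are normal and projective over \(k\). Fix the function field \(K\) of a surface, and let \(\Omega=\bigcup_n K^{1/p^n}\) be its perfection. A \emph{model field} is a subfield \(L\subset\Omega\), finitely generated over \(k\), whose perfection is \(\Omega\). Equivalently, \(K^{p^n}\subset L\subset K^{1/p^n}\) for some \(n\). Every model field satisfies \([L:L^p]=p^2\).

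A valuation of a model field extends uniquely to \(\Omega\). We call a valuation \emph{divisorial} if it is trivial on \(k\) and its residue field has transcendence degree \(1\), and we identify proportional valuations when forming sets of them. If the function field of a surface \(S\) is a model field, we write \(\cV(S)\) for the set of divisorial valuations of \(\Omega\) given by the irreducible curves on \(S\).

\begin{lemma}
\label{zmt}
Let \(S\) and \(S'\) be surfaces with the same function field. If \(\cV(S')\subset\cV(S)\), then the birational map from \(S\) to \(S'\) is a morphism.
\end{lemma}

\begin{proof}
If not, then by Zariski's main theorem the graph contains a curve which is contracted to a point of \(S\). Its image in \(S'\) is a curve whose valuation does not belong to \(\cV(S)\).
\end{proof}

Let \(S\) be a surface with function field \(K\). For a model field \(L\), let \(S_L\) be the scheme with the same underlying space as \(S\) and with structure sheaf \(\cO_{S^\perf}\cap L\). This is the normalization in \(L\) of a Frobenius twist of \(S\). It is therefore a normal projective surface, with \(S_L^\perf=S^\perf\) and \(\cV(S_L)=\cV(S)\).

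\begin{lemma}
\label{perfaut}
A \(k\)-automorphism \(g\) of \(\Omega\) is induced by a perfect automorphism of \(S\) if and only if \(v\mapsto v\circ g\) permutes \(\cV(S)\). In this case \(g\) induces an isomorphism \(S_{gL}\cong S_L\) for every model field \(L\).
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, Lemma~\ref{zmt} shows that the birational map between \(S_{gL}\) and \(S_L\) defined by \(g\) is regular in both directions. Taking perfections gives an automorphism of \(S^\perf\).
\end{proof}

From now on we regard \(\Aut(S^\perf)\) as a group of field automorphisms of \(\Omega\), and we compose its elements accordingly. The stabilizer of \(L\) is \(\Aut(S_L)\). A bijective endomorphism of \(S\) is finite and purely inseparable, and so defines a perfect automorphism. Conversely, any perfect automorphism \(g\) satisfies \(g(K^{q^n})\subset K\) for large \(n\), and so its product with \(\Fr^n\) comes from a bijective endomorphism. This justifies the description given in the introduction.

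Model fields behave much like lattices in a two-dimensional vector space over a local field, and the next definition imitates Serre's tree~\cite[Chapter II]{serre}.

\begin{definition}
Let \(\cT\) be the graph whose vertices are the classes \([L]\) of model fields under the equivalence relation generated by \(L\sim L^p\). Two vertices are adjacent if they have representatives \(L\supset L'\) with \([L:L']=p\).
\end{definition}

In this situation \(L'\supset L^p\) also has degree \(p\), so the relation is symmetric. Comparing degrees shows that the neighbors of \([L]\) correspond bijectively to the model fields of index \(p\) in \(L\), and also to those containing \(L\) with degree \(p\).

\begin{lemma}
\label{tree}
The graph \(\cT\) is a tree.
\end{lemma}

\begin{proof}
Any two vertices have nested representatives, and a finite purely inseparable extension is a tower of extensions of degree \(p\). Hence \(\cT\) is connected.

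A path of length \(n\geq1\) without backtracking is represented by a chain \(L_0\supset L_1\supset\cdots\supset L_n\) of extensions of degree \(p\) in which \(L_{i+2}\neq L_i^p\). We claim that the compositum \(L_0^pL_n\) is \(L_1\). This is clear for \(n=1\). For \(n\geq2\), induction gives \(L_1^pL_n=L_2\). Thus \(L_0^pL_n\) is a subfield of \(L_1\) containing the two distinct subfields \(L_0^p\) and \(L_2\) of index \(p\), which proves the claim. In particular \(L_n\) is a proper subfield of \(L_0\) which is not contained in \(L_0^p\), and so \([L_n]\neq[L_0]\).
\end{proof}

Let \(r_S(L)\) be the Picard number of the minimal resolution of \(S_L\). Since \(S_L\) and \(S_{L^p}\) are isomorphic as abstract schemes, \(r_S\) is a function on the vertices of \(\cT\). By Lemma~\ref{perfaut} it is invariant under \(\Aut(S^\perf)\). This gives our criterion.

\begin{proposition}
\label{criterion}
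Let \(G\subset\Aut(S^\perf)\) be a finitely generated subgroup. Then \(r_S\) is bounded on the union of the geodesics from \([K]\) to \([gK]\), for \(g\in G\).
\end{proposition}

\begin{proof}
Let \(T\) be the finite subtree spanned by \([K]\) and its images under a finite symmetric generating set. The union \(GT\) is connected, and so it contains each of these geodesics. The function \(r_S\) takes the same values on \(GT\) as on \(T\).
\end{proof}

The hypothesis on \(k\) enters through the following form of the lifting argument of~\cite[\S5]{tricoble}.

\begin{lemma}
\label{iterate}
Let \(h\) be an automorphism of a surface \(Z\), and let \(v\notin\cV(Z)\) be a divisorial valuation of its function field. Then some iterate of \(h\) fixes \(v\).
\end{lemma}

\begin{proof}
The map \(h\) lifts to the minimal resolution of \(Z\). After blowing up the center of \(v\) finitely many times, this center becomes a curve~\cite[Lemma 2.45]{km}. At each stage the surface, the automorphism and the point to be blown up are defined over a finite field, so that an iterate fixes the point and lifts. On the last surface, \(v\) is one of the finitely many curves contracted by the morphism to \(Z\), and these curves are permuted.
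\end{proof}

\section{Three involutions}
\label{involutions}

We first choose the two rational functions. The integer \(e\) below could be taken to be \(1\) until \S\ref{allpoints}, where a larger value will keep the number of blow-ups small compared with \(p\).

\begin{lemma}
\label{functions}
Fix \(e\geq1\), and let \(q\) be sufficiently large in terms of \(e\) alone. For any \(a\in\F_q^\times\setminus\{\pm1\}\) there is a function \(\rho_e\in\F_q(t)\) such that:
\begin{enumerate}
\item \(\rho_e(1/t)=\rho_e(t)\);
\item \(\rho_e\) has \(2e+2\) zeros and \(2e+2\) poles, all simple and all in \(\F_q^\times\);
\item \(\rho_e-1\) vanishes to order \(e\) at \(0\) and \(\infty\), and to order \(1\) at \(a\) and \(a^{-1}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(s_0=a+a^{-1}\), and let \(\Sigma\) be the set of elements other than \(s_0\) of the form \(c+c^{-1}\) with \(c\in\F_q^\times\setminus\{\pm1\}\). It has at least \((q-5)/2\) elements. Consider the monic polynomials of degree \(e+1\) in a variable \(s\) which have \(e+1\) distinct roots in \(\Sigma\). For large \(q\) there are more than \(q^e\) of these. Hence two of them, \(A\) and \(B\), have the same value at \(s_0\) and the same coefficient of \(s^i\) for \(2\leq i\leq e\). Then \(A-B\) is a nonzero constant multiple of \(s-s_0\). In particular \(A\) and \(B\) are coprime, and \(\rho_e(t)=A(t+t^{-1})/B(t+t^{-1})\) has the required properties.
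\end{proof}

Fix \(e\), \(q\) and \(a\) so that both \(\rho=\rho_1\) and \(\psi=\rho_e\) exist. Let \(\mu\) be an integer prime to \(p\) with
\[
p/e<\mu\leq p/e+2,
\]
and put \(\lambda=3+\ell/p\), where \(\ell=\lfloor\sqrt p\rfloor\). Thus \(\lambda>3\), and \(p\lambda\) is an integer prime to \(p\). Take \(K=k(x,y)\), and define three involutions of \(\Omega\) by
\begin{align*}
\sigma x&=x, & \tau x&=\psi(y)^2/x, & \theta x&=\psi(y)^\lambda/x,\\
\sigma y&=\rho(x)^\mu/y, & \tau y&=y, & \theta y&=y.
\end{align*}

We next describe their base points. Say that a valuation \(v\) is \emph{monomial} in a pair \((s,t)\) if \(\Omega\) is the perfection of \(k(s,t)\) and
\[
v\Bigl(\sum\gamma_{ij}s^it^j\Bigr)=\min\{\,i\,v(s)+j\,v(t) : \gamma_{ij}\neq0\,\}
\]
for all finite sums with \(\gamma_{ij}\in k\) and \(i,j\in\Z[1/p]\). This property persists if \(t\) is replaced by \(s^n/t\) with \(n\in\Z[1/p]\). It also persists if \(s\) and \(t\) are each multiplied by an element \(\gamma+\delta\) with \(\gamma\in k^\times\) and \(v(\delta)>0\), as long as the new pair still generates a model field.

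For \(c\in k^\times\) and \(w\in\Q\), let \(v_{c,w}\) be the valuation which is monomial in \((x-c,y)\) with values \((1,w)\). It is divisorial. For \(w=0\) it is the line \(x=c\) in \(\P^1\times\P^1\), and otherwise it is the exceptional curve of a weighted blow-up at \((c,0)\) or \((c,\infty)\). Symmetrically, let \(v'_{d,w}\) be monomial in \((y-d,x)\) with values \((1,w)\).

\begin{lemma}
\label{action}
For all \(c,d\in k^\times\) and \(w\in\Q\),
\[
v_{c,w}\circ\sigma=v_{c,\,\mu\ord_c\rho-w},\qquad
v'_{d,w}\circ\tau=v'_{d,\,2\ord_d\psi-w},\qquad
v'_{d,w}\circ\theta=v'_{d,\,\lambda\ord_d\psi-w}.
\]
Moreover,
\[
v_{c,w}\circ\tau=v_{c,w}\circ\theta=v_{1/c,\,w}\quad\text{if }|w|>p/e,
\qquad
v'_{d,w}\circ\sigma=v'_{1/d,\,w}\quad\text{if }|w|>1.
\]
\end{lemma}

\begin{proof}
Write \(\sigma y=u(x)(x-c)^n/y\), where \(n=\mu\ord_c\rho\) and \(u\) is a unit at \(c\). By the remarks above, \(v_{c,w}\) is monomial in \((x-c,\sigma y)\) with values \((1,n-w)\). This is the first formula, and the next two are proved in the same way.

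Now assume that \(|w|>p/e\). Since \(\psi-1\) vanishes to order \(e\) at \(0\) and \(\infty\), the element \(\psi(y)^\lambda-1=(\psi(y)^{p\lambda}-1)^{1/p}\) has value at least \(e|w|/p>1\) under \(v_{c,w}\). Therefore
\[
\theta\left(x-\frac1c\right)=-\frac{(x-c)-c\,(\psi(y)^\lambda-1)}{cx}=(x-c)\bigl(-c^{-2}+\delta\bigr)
\]
with \(v_{c,w}(\delta)>0\). So \(v_{c,w}\) is monomial in \((\theta(x-1/c),\theta y)\) with values \((1,w)\), as claimed. The same computation applies to \(\tau\). It also applies to \(\sigma\) with the variables exchanged, because \(v'_{d,w}(\rho(x)^\mu-1)\geq|w|\).
\end{proof}

From here on \(c\) ranges over the zeros and poles of \(\rho\), and \(d\) over those of \(\psi\). Put \(\epsilon_c=\ord_c\rho\) and \(\epsilon'_d=\ord_d\psi\). These numbers are \(\pm1\), and they are unchanged when \(c\) or \(d\) is inverted. Let \(Z\) be the weighted blow-up of \(\P^1\times\P^1\), at distinct points, for which
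\[
\cV(Z)=\cV(\P^1\times\P^1)\cup\{v_{c,\,\mu\epsilon_c}\}_c\cup\{v'_{d,\,2\epsilon'_d}\}_d,
\]
and define
\[
\cW=\cV(Z)\cup\{v'_{d,\,(\lambda-2)\epsilon'_d},\ v'_{d,\,\lambda\epsilon'_d}\}_d.
\]

\begin{proposition}
\label{regular}
The involutions \(\sigma\) and \(\tau\) are automorphisms of \(Z\), and the involutions \(\sigma\) and \(\theta\) permute \(\cW\).
\end{proposition}

\begin{proof}
The map \(\sigma\) is an automorphism of the complement in \(\P^1\times\P^1\) of the lines \(x=c\), and so it permutes all other curves on \(\P^1\times\P^1\). By Lemma~\ref{action} it exchanges the line \(v_{c,0}\) with \(v_{c,\,\mu\epsilon_c}\). The remaining members \(v'_{d,w}\) of \(\cW\) all have \(|w|>1\), and \(\sigma\) only inverts \(d\). Thus \(\sigma\) permutes both \(\cV(Z)\) and \(\cW\).

Likewise \(\tau\) and \(\theta\) are automorphisms of the perfection of the complement of the lines \(y=d\). They permute the \(v_{c,\,\mu\epsilon_c}\) because \(\mu>p/e\). On the valuations \(v'_{d,\,w\epsilon'_d}\), the map \(\tau\) exchanges \(w=0\) with \(w=2\), while \(\theta\) exchanges \(0\) with \(\lambda\) and \(2\) with \(\lambda-2\). So \(\tau\) permutes \(\cV(Z)\) and \(\theta\) permutes \(\cW\). Since \(\sigma\) and \(\tau\) preserve \(K\), Lemma~\ref{perfaut} completes the proof.
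\end{proof}

Set \(h=\sigma\tau\) and \(f=\sigma\theta\).

\section{No invariant foliation}

Let \(K'=k(x,y^{1/p})\). This field represents a neighbor of \([K]\) in \(\cT\), and geometrically it corresponds to the foliation \(dy=0\). We will have to replace \(h\) by iterates over which we have no control, and so we need to know that \emph{none} of them preserves this foliation.

Let \(F_x\) and \(F_y\) be the divisors of zeros of \(x\) and \(y\) on \(Z\). Automorphisms act on Weil divisors by pullback, so that \(g\dv(\varphi)=\dv(g\varphi)\). Let \(E_c\) be the exceptional curve of \(v_{c,\,\mu\epsilon_c}\), and let \(D\) be the sum of the strict transforms of the four lines \(x=0,\infty\) and \(y=0,\infty\). Both \(\sigma\) and \(\tau\) preserve \(D\).

\begin{lemma}
\label{growth}
The divisor \(F_y\) is not periodic under \(h\).
\end{lemma}

\begin{proof}
Let \(C_c\) be the strict transform of the line \(x=c\). Then
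\[
F_y=\{y=0\}+\mu\sum_{\epsilon_c=1}E_c,\qquad
\sigma F_y=\{y=\infty\}+\mu\sum_{\epsilon_c=1}C_c .
\]
The divisor of zeros of \(x-c\) is \(C_c+E_c\), and it is linearly equivalent to \(F_x\). Since \(\rho\) has four zeros, the class of \(F_y+\sigma F_y-4F_x\) is effective. The same reasoning shows that the class of \(F_x+\tau F_x-4F_y\) is effective. We have \(\sigma F_x=F_x\) and \(\tau F_y=F_y\). After applying \(\sigma\) to the second class, we conclude that
\[
F_y+hF_y-4F_x\qquad\text{and}\qquad F_x+hF_x-4hF_y
\]
are effective classes.

Let \(\delta_{2j}\) and \(\delta_{2j+1}\) be the degrees of \(h^jF_y\) and \(h^jF_x\) with respect to a fixed ample divisor. These numbers are positive, and \(\delta_{i-1}+\delta_{i+1}\geq4\delta_i\) for all \(i\in\Z\). If \(\delta_1\geq\delta_0\), then \(\delta_{i+1}\geq3\delta_i\) for all \(i\geq1\). Otherwise \(\delta_{i-1}\geq3\delta_i\) for all \(i\leq0\). In either case the numbers \(\delta_{2j}\) are unbounded.
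\end{proof}

\begin{proposition}
\label{nofoliation}
We have \(h^mK'\neq K'\) for every \(m\geq1\).
\end{proposition}

\begin{proof}
Given a nonzero rational \(1\)-form on \(Z\), define its order along an irreducible curve by regarding it as a rational section of \(\Omega^1_Z(\log D)\), which is free at the generic point of the curve. This assigns a divisor to each form, compatibly with the action of \(h\).

We compute this divisor for \(\eta=dy/y\). The order is \(0\) along the components of \(D\), and along every curve meeting the torus. Along \(v'_{d,\pm2}\), local coordinates are \(t=y-d\) and \(x/t^{\pm2}\), so that \(\eta=dt/(d+t)\) again has order \(0\). Along \(E_c\), local coordinates are \(t=x-c\) and the unit \(z=y/t^{\pm\mu}\). Here \(\eta=\pm\mu\,dt/t+dz/z\) has order \(-1\), because \(\mu\) is prime to \(p\). Thus the divisor of \(\eta\) is \(-E\), where \(E=\sum_cE_c\).

Assume that \(h^mK'=K'\). Then \(h^my\) lies in \((K')^p=k(x^p,y)\), and so \(h^m\eta=\varphi\eta\) for some \(\varphi\in K^\times\). It follows that \(\dv(1/\varphi)=h^mE-E\). The poles of \(1/\varphi\) are all exceptional over \(\P^1\times\P^1\), so this function is constant and \(h^mE=E\). A further iterate of \(h\) then fixes every component of \(E\) and of \(D\). Since \(F_y\) is supported on these curves, this contradicts Lemma~\ref{growth}.
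\end{proof}

\section{The failure of finite generation}

We now turn to \(f\), beginning with its action on the tree.

\begin{lemma}
\label{ray}
The vertices \([K],[fK'],[fK],[f^2K'],[f^2K],\ldots\) form a geodesic ray in \(\cT\).
\end{lemma}

\begin{proof}
We have \(\sigma K=K\) and \(\theta K'=K'\). Hence \(fK'=\sigma K'\) contains both \(K\) and \(fK\) with degree \(p\), and consecutive vertices are adjacent.

Next, \(\theta K\neq K\), because \(\psi^\lambda\) has a zero of non-integral order. Applying \(\sigma\) gives \(fK\neq K\). Also \(\sigma K'\neq K'\): since \(\mu\) is prime to \(p\), the function \(\sigma y\) has nonzero derivative with respect to \(x\), and so it does not lie in \(k(x^p,y)\). Thus \(fK'\neq K'\). Translating by powers of \(f\), we see that the path never backtracks.
\end{proof}

Let \(v_0\) be the order of vanishing at the point \((a,a)\in\P^1\times\P^1\), and put \(v_n=v_0\circ f^n\). Although this point is periodic under \(f\), the valuation is far from periodic. This is the step at which inseparable maps escape Lemma~\ref{iterate}.

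\begin{lemma}
\label{depth}
Let \(W\to\P^1\times\P^1\) be a birational morphism from a smooth surface, and let \(n\geq1\). If \(v_n\in\cV(W)\), then \(W\) has Picard number at least \(p^{2n}\).
\end{lemma}

\begin{proof}
Let \(Q\) be the set of four points \((a^{\pm1},a^{\pm1})\), and let \(\cO\) be the perfection of the semilocal ring of \(\P^1\times\P^1\) at \(Q\). Since \(\rho(a^{\pm1})=\psi(a^{\pm1})=1\), the maps \(\sigma\) and \(\theta\) permute \(Q\) and preserve \(\cO\). The functions
\[
\xi=x+x^{-1}-a-a^{-1},\qquad \zeta=y+y^{-1}-a-a^{-1}
\]
are local coordinates at each point of \(Q\). Writing \(R=\rho(x)^\mu\), we have \(\sigma\zeta-\zeta=(R-1)(y^{-1}-yR^{-1})\). The second factor is a unit of \(\cO\) because \(a\neq\pm1\). The first is \(\xi\) times a unit, by Lemma~\ref{functions}(3) and because \(\mu\) is prime to \(p\). The same computation applies to \(\theta\), with \(\psi^\lambda-1=(\psi^{p\lambda}-1)^{1/p}\) in place of \(R-1\). So there are units \(u,u'\in\cO\) with
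\[
\sigma\xi=\xi,\quad\sigma\zeta=\zeta+u\,\xi,\qquad\qquad
\theta\xi=\xi+u'\zeta^{1/p},\quad\theta\zeta=\zeta .
\]

For a valuation \(v\) centered at a point of \(Q\), call \((v(\xi),v(\zeta))\) its type. If \(v\) has type \((\alpha,\alpha)\), these formulas show that \(v\circ\theta\) has type \((\alpha/p,\alpha)\), and then that \(v\circ\theta\circ\sigma\) has type \((\alpha/p,\alpha/p)\). Now \(v_0\circ\sigma\) is the order of vanishing at a point of \(Q\), and so has type \((1,1)\). Consequently \(v_n\) has type \((p^{-n},p^{1-n})\). If \(z\in Q\) is the center of \(v_n\), the same rule shows that \(\ord_z\circ f^{-n}=\ord_z\circ(\theta\sigma)^n\) has type \((p^{-n},p^{-n})\).

Put \(s=(f^{-n}\xi)^{p^n}\). Since \(\sigma K=K\) and \(\theta K\subset K^{1/p}\), this function lies in \(K\cap\cO\), and so it is regular at \(z\). It satisfies
\[
\ord_z(s)=1,\qquad v_n(s)=p^nv_0(\xi)=p^n .
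\]
Complete \(s\) to local coordinates \((s,t)\) at \(z\). The least value of \(v_n\) on the maximal ideal is \(p^{-n}\), so that \(v_n(t)=p^{-n}\). For every \(j<p^{2n}\), the center of \(v_n\) after \(j\) successive blow-ups of its center is the origin of the chart \((s/t^j,t)\), and is still a point. As \(v_n\) is a curve on \(W\), the morphism \(W\to\P^1\times\P^1\) factors through the first \(p^{2n}\) of these blow-ups.
\end{proof}

\begin{theorem}
\label{general}
Let \(S\) be any surface with function field \(K\) such that \(\cV(S)\) contains \(\cW\) and \(v_0\), and put \(S_n=S_{f^nK}\). There are automorphisms \(g_n\in\Aut(S_n)\subset\Aut(S^\perf)\) such that each finitely generated subgroup of \(\Aut(S^\perf)\) contains \(g_n\) for only finitely many \(n\). In particular, \(\Aut(S^\perf)\) is not finitely generated.
\end{theorem}

\begin{proof}
The isomorphism \(f^n : K\to f^nK\) identifies \(S_n\) with a surface \(T_n\) having function field \(K\) and
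\[
\cV(T_n)=\{v\circ f^n : v\in\cV(S)\}.
\]
By Proposition~\ref{regular}, this set contains \(\cW\), and it also contains \(v_n\). Lemma~\ref{zmt} gives birational morphisms \(T_n\to Z\to\P^1\times\P^1\), and Lemma~\ref{depth} shows that
\begin{equation}
\label{big}
r_S(f^nK)\geq p^{2n}. \tag{$\ast$}
\end{equation}

The set \(\cV(T_n)\setminus\cV(Z)\) is finite. By Lemma~\ref{iterate}, some iterate \(h^m\), with \(m\geq1\) depending on \(n\), fixes each of its elements and hence permutes \(\cV(T_n)\). Then
\[
g_n=f^nh^mf^{-n}
\]
permutes \(\cV(S)\) and preserves \(f^nK\). By Lemma~\ref{perfaut} it is an automorphism of \(S_n\).

By Lemma~\ref{ray}, the geodesic from \([K]\) to \([f^nK]\) arrives by way of \([f^nK']\). The element \(g_n\) fixes \([f^nK]\), and by Proposition~\ref{nofoliation} it moves \([f^nK']\). This geodesic, followed by the reverse of its image under \(g_n\), is therefore a path without backtracking. So the geodesic from \([K]\) to \([g_nK]\) passes through \([f^nK]\). The theorem now follows from \eqref{big} and Proposition~\ref{criterion}.
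\end{proof}

\begin{corollary}
Every smooth rational surface over \(\Fpb\) has a smooth blow-up \(S\) such that \(\Aut(S^\perf)\) is not finitely generated, and the same holds for all further blow-ups of \(S\).
\end{corollary}

\begin{proof}
Identify the function field with \(K\). Only finitely many members of \(\cW\cup\{v_0\}\) are not already curves on the surface, and finitely many blow-ups of points extract them.
\end{proof}

\section{The surfaces \(\Sq\)}
\label{allpoints}

It remains to fit \(\Sq\) into Theorem~\ref{general}. Our construction involves long chains of infinitely near points, while the definition of \(\Sq\) involves none. However, \(\Sq\) can be contracted to the plane in many ways.

\begin{lemma}
\label{dominate}
Let \(Y\) be obtained from \(\P^2\) by \(N\) successive blow-ups of \(\F_q\)-points, possibly infinitely near. If \(3N\leq q\), then there is a birational morphism \(\Sq\to Y\).
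\end{lemma}

\begin{proof}
Let \(Y_i\) be the surface obtained after \(i\) steps. We show by induction that there is a birational morphism \(W_i\to Y_i\), defined over \(\F_q\), where \(W_i\) is a blow-up of the plane at distinct \(\F_q\)-points \(z_1,\ldots,z_n\) with \(n\leq3i\). This suffices, since \(\Sq\) maps to \(W_N\).

Let \(Y_{i+1}\) be the blow-up of \(Y_i\) at \(z\). If \(W_i\to Y_i\) is not an isomorphism over \(z\), then it factors through \(Y_{i+1}\) and we are done. Otherwise we regard \(z\) as a point of \(W_i\) and blow it up. This is enough unless \(z\) lies on an exceptional curve, say the one above \(z_1\).

In that case, note that \(n\leq q-3\). Of the \(q+1\) rational lines through \(z_1\), at least two avoid both the other \(z_j\) and the tangent direction \(z\). As \(n(q+1)<q^2+q+1\), there is also a rational line avoiding every \(z_j\). These three lines form a triangle with one vertex at \(z_1\). Let \(W_{i+1}\) be the blow-up of \(W_i\) at \(z\) and at the other two vertices. The quadratic transformation associated to the triangle presents \(W_{i+1}\) as a blow-up of another plane at \(n+3\) distinct \(\F_q\)-points, namely the images of the three sides and of \(z,z_2,\ldots,z_n\).
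\end{proof}

\begin{lemma}
\label{count}
For all sufficiently large \(q\), independently of \(p\), there is an identification of the function field of \(\Sq\) with \(K\) under which \(\cV(\Sq)\) contains \(\cW\) and \(v_0\).
\end{lemma}

\begin{proof}
Carry out the construction of \S\ref{involutions} with \(e=48\). The blow-up of \(\P^1\times\P^1\) at \((a,a)\) extracts \(v_0\), and it is a blow-up of \(\P^2\) at two \(\F_q\)-points. The other valuations to be extracted are monomial in local coordinates defined over \(\F_q\). One with values \((1,w)\), where \(w>0\), is reached by blowing up \(\F_q\)-points according to the Euclidean algorithm, and the number of blow-ups is the sum of the partial quotients of \(w\).

Each of the \(8\) values of \(c\) therefore requires \(\mu\leq p/48+2\) blow-ups. The partial quotients of \(p/\ell\) have sum at most \(p/\ell+\ell\leq3\sqrt p\). So for each of the \(196\) values of \(d\), the three weights \(2\), \(1+\ell/p\) and \(3+\ell/p\) together require at most \(6+6\sqrt p\) blow-ups. In total,
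\[
N\leq 2+8\left(\frac p{48}+2\right)+196\,(6+6\sqrt p)\leq\frac q6+1176\sqrt q+1194 .
\]
Thus \(3N\leq q\) when \(q\) is large, and Lemma~\ref{dominate} applies.
\end{proof}

Finally we check discreteness. The group \(\Aut((\Sq)^\perf)\) acts on divisors with coefficients in \(\Z[1/p]\), taking each irreducible curve to a positive multiple of an irreducible curve, and so it acts on \(\Pic(\Sq)\otimes\Z[1/p]\). It is generated by bijective endomorphisms. Hence each element \(g\) multiplies the intersection form by a number \(\deg g\in p^\Z\), and \(\bar g=g/\sqrt{\deg g}\) is an isometry of the real vector space \(N^1(\Sq)\).

\begin{lemma}
\label{discrete}
For every \(q\), the homomorphism \(g\mapsto\bar g\) has discrete image, and its kernel is \(\langle\Fr\rangle\).
\end{lemma}

\begin{proof}
Let \(\mathcal C\) be the finite set consisting of the exceptional curves and the strict transforms of the rational lines. These curves have negative self-intersection and span \(N^1(\Sq)\). Frobenius multiplies each of them by \(q\), and so lies in the kernel.

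Assume that \(\bar g\) is so close to the identity that \(gC\cdot C<0\) for all \(C\in\mathcal C\). It is enough to show that \(g\) is a power of \(\Fr\). The divisor \(gC\) must be a multiple of \(C\), and comparing self-intersections gives \(gC=bC\) with \(b=\sqrt{\deg g}\). Since \(b\in\Z[1/p]\), it is an integral power of \(p\).

Let \(u\) be either of the standard affine coordinates on the plane. For \(\alpha\in\F_q\), the divisor of \(u-\alpha\) is supported on \(\mathcal C\), so that \(g(u-\alpha)=\beta_\alpha(u-\alpha)^b\) for a constant \(\beta_\alpha\). This gives \(\beta_0u^b-\alpha=\beta_\alpha(u^b-\alpha^b)\), and hence \(\alpha=\beta_0\alpha^b\) for all \(\alpha\in\F_q\). Therefore \(\beta_0=1\) and \(b=q^j\) for some \(j\in\Z\). Thus \(g=\Fr^j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{discrete}, \(\Gamma_q\) is a discrete group of isometries. By Lemma~\ref{count}, Theorem~\ref{general} applies to \(\Sq\) for all large \(q\). Its conclusion passes to \(\Gamma_q\), because the preimage of a finitely generated subgroup of \(\Gamma_q\) is finitely generated.
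\end{proof}

\begin{corollary}
For \(q\geq q_0\), the monoid of surjective endomorphisms of \(\Sq\) is not finitely generated.
\end{corollary}

\begin{proof}
If a composition of surjective maps is bijective, then so is each factor. The bijective members of a finite generating set would thus generate all bijective endomorphisms, and so they would generate \(\Aut((\Sq)^\perf)\) as a group.
\end{proof}

Some lower bound on \(q\) is needed. The surface \(S_2^{\mathrm{all}}\) is a weak del Pezzo surface, with only finitely many negative curves, and so \(\Gamma_2\) is finite by Lemma~\ref{discrete}. The constant \(q_0\) given by our argument is very large, mostly because of the counting in Lemma~\ref{functions}.

\begin{question}
Is \(q=2\) the only prime power for which \(\Gamma_q\) is finitely generated?
\end{question}

\begin{thebibliography}{10}

\bibitem{cv}
R.~Cheng and R.~van Dobben de Bruyn, \emph{Unbounded negativity on rational surfaces in positive characteristic}, J. Reine Angew. Math. \textbf{783} (2022); arXiv:2103.02172.

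\bibitem{do}
T.-C. Dinh and K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. \textbf{168} (2019).

\bibitem{doyz}
T.-C. Dinh, K.~Oguiso, X.~Yu and Q.~Zhou, \emph{A rational surface with discrete and non-finitely generated automorphism group}, arXiv:2609.40045.

\bibitem{ghk}
M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015).

\bibitem{km}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{langer}
A.~Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, Adv. Math. \textbf{345} (2019).

\bibitem{lesfg}
J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. \textbf{212} (2018); arXiv:1609.06391.

\bibitem{tricoble}
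J.~Lesieutre, \emph{Tri-Coble surfaces and their automorphisms}, arXiv:2003.01799.

\bibitem{oguiso}
K.~Oguiso, \emph{A surface in odd characteristic with discrete and non-finitely generated automorphism group}, Adv. Math. \textbf{375} (2020); arXiv:1901.01351.

\bibitem{serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
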